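\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\begin{document}
\title{On the universality classes of critical\\ branching processes in a varying environment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all conditional limit laws and all limiting genealogies of critical branching processes in a varying environment, without moment assumptions. The possible Yaglom limits are exactly the quasi-stationary distributions of subcritical continuous-state branching processes. With time measured by the survival probabilities, the existence of a Yaglom limit is equivalent to convergence of the most recent common ancestor, of the reduced process, and of the whole family tree. The limiting tree is a time-changed L\'evy tree, and Zubkov's uniform law is extremal. If the conditional means converge, the domains of attraction are governed by a sum of independent random variables.
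\medskip

\noindent
\textit{Keywords and phrases.} branching process, varying environment, Yaglom limit, quasi-stationary distribution, most recent common ancestor, reduced process, L\'evy tree

\smallskip
\noindent
\textit{MSC 2020 subject classification.} Primary 60J80. Secondary 60F05, 60F17.
\end{abstract}

\section{Introduction}

Conditioned on survival, a critical Galton-Watson process (GW process) of finite variance has in the limit an exponential size \cite{Ya}, a uniformly distributed most recent common ancestor \cite{Zu}, and a time-changed Yule process as its reduced process \cite{FlSi}. Kersting \cite{Ke1,Ke2} extended these three statements to varying environments, under a uniform integrability condition on the offspring numbers. What lies beyond this universality class? For GW processes one meets the one-parameter family found by Slack \cite{Sl1,Sl2}. In this paper we answer the question for varying environments. The answer resembles L\'evy's for sums of independent random variables, where giving up identical distributions leads from the stable to the self-decomposable laws \cite{GnKo}. The classes form an infinite-dimensional family, indexed by branching mechanisms. Moreover, the limit law of the population size determines the limit of the whole family tree, and conversely.

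Let $Y_1,Y_2,\ldots$ be $\mathbb N_0$-valued random variables with generating functions $f_1,f_2,\ldots$, where $f_n(0)<1$. A {\em branching process in a varying environment} (BPVE) starts from one ancestor, and the individuals of generation $n-1$ have independent numbers of children distributed as $Y_n$. We write $Z_n$ for the size of generation $n$, and
\[ p_n:=\mathbf P(Z_n>0)\ ,\qquad \mathbf P_n:=\mathbf P(\,\cdot\mid Z_n>0)\ . \]
Not even the means are assumed to be finite. We call the process {\em critical} if
\begin{align}
p_n\to0\ ,\qquad \frac{p_{n+1}}{p_n}\to1\ ,\qquad \mathbf P_n(Z_n\le z)\to0\ \text{ for all } z<\infty\ . \label{crit}
\end{align}
The middle condition is the counterpart of the asymptotic negligibility of summands. Example 3 below shows that no classification is possible without it. A probability measure on $(0,\infty)$ is called a {\em Yaglom limit} of the process if it is the weak limit of the laws of $Z_n/b_n$ under $\mathbf P_n$, for some numbers $b_n>0$.

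Condition \eqref{crit} holds for every non-degenerate GW process of mean one. It also holds for the critical processes of \cite{Ke1,Ke2}. With $\mu_n:=\mathbf E[Z_n]$ and $\rho_n:=\mathbf E[Z_n(Z_n-1)]/\mu_n^2$, these are the processes such that $\rho_n\to\infty$, $\mu_n\rho_n\to\infty$, and for each $\varepsilon>0$ there is a $c_\varepsilon$ with
\begin{align}
\mathbf E\big[Y_n^2;Y_n>c_\varepsilon(1+\mathbf E[Y_n])\big]\le\varepsilon\,\mathbf E\big[Y_n^2;Y_n\ge2\big]<\infty\quad\text{for all } n\ . \tag{$\ast$}
\end{align}
Indeed, by \cite[Theorem 1 and Lemma 1]{Ke2} they satisfy $p_n\sim2/\rho_n$ and $\rho_{n+1}\sim\rho_n$, and they have the standard exponential Yaglom limit with $b_n=\mu_n\rho_n/2$. For related work on the exponential limit see \cite{Ja,BhPe,CaPa}.

Let $\mathcal B$ be the set of branching mechanisms
\begin{align}
\Psi(\lambda)=a\lambda+\beta\lambda^2+\int_0^\infty(e^{-\lambda x}-1+\lambda x)\,\pi(dx)\quad\text{with}\quad\int_1^\infty\frac{d\lambda}{\Psi(\lambda)}<\infty\ , \label{LK}
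\end{align}
where $a\ge1$, $\beta\ge0$ and $\int(x\wedge x^2)\,\pi(dx)<\infty$. For $\Psi\in\mathcal B$ put
\begin{align}
\phi(\lambda):=\exp\Big(-\int_\lambda^\infty\frac{dx}{\Psi(x)}\Big)\ ,\qquad v:=\phi^{-1}\ ,\qquad\psi_t(\lambda):=v(t\phi(\lambda))\ ,\quad 0<t\le1\ . \label{phi}
\end{align}
The continuous-state branching process with mechanism $\Psi$ and initial value $x$ has at time $\log(1/t)$ the Laplace transform $\exp(-x\psi_t(\lambda))$. In particular $\psi_t$ is a Bernstein function. By Lambert \cite[Theorem 3.1]{La}, $1-\phi$ is the Laplace transform of a probability measure $Q_\Psi$ on $(0,\infty)$, the quasi-stationary distribution of this process with decay rate one. By the same theorem and a linear change of time, every quasi-stationary distribution of a subcritical continuous-state branching process that dies out in finite time is of this form. Note that $Q_\Psi$ determines $\Psi=\phi/\phi'$.

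\paragraph{Theorem 1.} {\em A probability measure on $(0,\infty)$ is a Yaglom limit of some critical BPVE if and only if it equals $Q_\Psi$ for some $\Psi\in\mathcal B$.}

\mbox{}\\
Thus a time-homogeneous process appears in the limit, although no homogeneity is required of the environment. The exponential laws belong to $\Psi(\lambda)=\lambda+\beta\lambda^2$, and Slack's laws to $\Psi(\lambda)=\lambda+\lambda^{1+\alpha}$, $0<\alpha\le1$. A quasi-stationary distribution, there of a birth-and-death process, also occurs in the study of nearly degenerate environments by Kevei and Kubatovics \cite{KeKu}.

Next we explain how to read off $\Psi$ from the environment. Suppose that $m_n:=\mathbf E[Y_n]<\infty$ for all $n$, so that $\mu_n=m_1\cdots m_n$. Let $\hat Y_1,\hat Y_2,\ldots$ be independent with the size-biased laws $\mathbf P(\hat Y_i=j)=j\,\mathbf P(Y_i=j)/m_i$, and set
\[ S_n:=\sum_{i=1}^n\frac{\hat Y_i-1}{\mu_i}\ . \]
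Sums of this type are familiar from the spine method of Lyons, Pemantle and Peres \cite{LPP}. We have $\mathbf E[S_n]=\rho_n$. It turns out that in general the whole distribution of $S_n$ takes over the role of $\rho_n$.

\paragraph{Theorem 2.} {\em Let all $m_n$ be finite.
\begin{enumerate}
\item[\em (a)] Suppose that the process is critical and has, with $b_n=\mathbf E_n[Z_n]$, a Yaglom limit $Q_\Psi$ of mean one. Then $p_nS_n$ converges in distribution to a finite random variable $S$ with
\begin{align}
-\log\mathbf E[e^{-\lambda S}]=\int_0^\lambda\frac{\Psi'(x)-1}x\,dx\ . \label{S}
\end{align}
\item[\em (b)] Conversely, let $r_n\uparrow\infty$ satisfy $r_{n+1}\sim r_n$ and $b_n:=\mu_nr_n\to\infty$, and let $S_n/r_n$ converge in distribution to a finite $S$. Define $\Psi$ by \eqref{S} and $\Psi(0)=0$. Then
\[ \liminf_{n\to\infty}r_np_n\ \ge\ \kappa:=\lim_{\lambda\to0}\lambda\exp\Big(\int_\lambda^\infty\frac{dx}{\Psi(x)}\Big)\in(0,\infty]\ . \]
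If $r_np_n\to\kappa<\infty$, then the process is critical, $\Psi\in\mathcal B$, and $Z_n/b_n$ has the Yaglom limit $Q_\Psi$, whose mean is $1/\kappa$.
\item[\em (c)] In the situation of {\em (b)} we have $r_np_n\to\kappa<\infty$, provided that for some $\alpha>0$ and all $0<t<1$
\[ \liminf_{n\to\infty}\frac1{r_n^\alpha}\sum_{i\le n:\,r_i>tr_n}\frac{\gamma_i}{\mu_{i-1}^\alpha}>0\ ,\quad\text{where}\quad\gamma_i:=\inf_{1/b_i\le u\le1}\Big(\frac1{(1-f_i(1-u))^\alpha}-\frac1{(m_iu)^\alpha}\Big)\ . \]
\end{enumerate}}

\noindent
Taking $r_n=1/p_n$ we see that a critical process has a Yaglom limit as in (a) if and only if $p_nS_n$ has a limit with $\kappa=1$. This is a classical problem on independent summands \cite{GnKo}. Part (c) is a sufficient condition that does not involve $p_n$. For $\alpha=1$ the function in the infimum is the shape function of \cite{Ke1}, and then
\begin{align}
\gamma_i\ge\mathbf E[(Y_i-1)^+]/m_i^2\ , \label{gamma}
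\end{align}
because $1-f_i(1-u)\le m_iu-u^2\,\mathbf E[(Y_i-1)^+]$. We do not describe the domains of attraction when the conditional means fail to converge. All other theorems of this paper cover that case as well.

\paragraph{Examples.} 1. Let $f_n(s)=s+c_n(1-s)^{1+\alpha}$ with $0<\alpha\le1$, $0<c_n\le1/(1+\alpha)$ and $\sum c_n=\infty$. For $r_n^\alpha=\alpha(c_1+\cdots+c_n)$ the Laplace exponent of $S_n/r_n$ tends to $(1+\alpha)\lambda^\alpha/\alpha$, and $\gamma_n\ge\alpha c_n$. Hence $p_n\sim1/r_n$, and we obtain Slack's law.

2. Let $Y_n$ take the value $n$ with probability $1/n^2$, the value $2$ with probability $(1-1/n)/2$, and the value $0$ otherwise. All means are one, and the variances converge to $2$. The Laplace exponent of $S_n/n$ tends to $\lambda+\int_0^1(1-e^{-\lambda x})\,dx/x$. In view of \eqref{gamma}, Theorem 2 applies with $r_n=n$ and
\[ \Psi(\lambda)=\lambda+\tfrac12\lambda^2+(e^{-\lambda}-1+\lambda)\ . \]
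This Yaglom limit is not among Slack's laws. Since $\lambda+\lambda^2/2<\Psi(\lambda)<\lambda+\lambda^2$, we have $p_n\sim\kappa/n$ with $1<\kappa<2$, whereas $2/\rho_n\sim1/n$.

3. Let $W>0$ be any random variable of finite mean. Let $Y_n$ be distributed as $\lceil nW\rceil$ with probability $\varepsilon_n$, and be $0$ otherwise. If the $\varepsilon_n$ are successively chosen small enough, then with $\mathbf P_n$-probability tending to one all individuals of generation $n$ are siblings, and $Z_n/n$ converges in law to $W$. Here only the middle condition in \eqref{crit} fails.

\section{The limiting genealogies of a critical BPVE}

Given the horizon $n$, we place generation $k$ at the {\em height} $p_n/p_k$. For the processes of \cite{Ke2} this is asymptotically the time $\rho_k/\rho_n$ used there. For large $n$ set
\[ k_n(t):=\max\{k\ge0:p_n/p_k\le t\}\quad\text{for } t>0,\ t\ne1\ ,\qquad k_n(1):=n\ . \]
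By \eqref{crit}, $k_n(t)\to\infty$ and $p_n/p_{k_n(t)}\to t$. Let $Z_{k,n}$ count the individuals of generation $k$ with descendants in generation $n$. On $\{Z_n>0\}$ let $G_n:=\max\{k\le n:Z_{k,n}=1\}$ be the generation of the most recent common ancestor, and $\Gamma_n:=p_n/p_{G_n}$ its height.

\paragraph{Theorem 3.} {\em Let a critical BPVE have the Yaglom limit $Q_\Psi$. Then under $\mathbf P_n$:
\begin{enumerate}
\item[\em (a)] $\Gamma_n$ converges in distribution to a random variable $\Gamma$ with
\[ \mathbf P(\Gamma>t)=\frac{v(t)}{\Psi(v(t))}\ ,\quad0<t<1\ . \]
\item[\em (b)] $(Z_{k_n(t),n})_{0<t<1}$ converges, in the Skorohod sense on compact subintervals, to a Markov branching process $(N(t))_{0<t<1}$. The generating functions of $N(t)$, and of the number of descendants at time $t'>t$ of one particle at time $t$, are
\begin{align}
1-\frac{\phi(v(t)(1-s))}t\qquad\text{and}\qquad1-\frac{\psi_{t/t'}(v(t')(1-s))}{v(t)}\ . \label{red}
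\end{align}
\end{enumerate}}

\noindent
Up to the time change and the entrance law, $N$ is the reduced process of a L\'evy tree, described by Duquesne and Le Gall \cite[Section 2.7]{DL1}. Differentiating \eqref{red}, one finds that at time $t$ a particle splits into $j\ge2$ particles at rate $v(t)^{j-1}|\Psi^{(j)}(v(t))|/(j!\,t)$. So the splits are binary only if $\pi=0$. The following corollary shows that in no class is the common ancestor more recent than in the classical one.

\paragraph{Corollary 1.} {\em In Theorem 3 we have $\mathbf P(\Gamma\le t)\ge t$ for all $0<t<1$. Equality holds for some $t$ if and only if the Yaglom limit is exponential, and then it holds for all $t$.}

\paragraph{Examples.} 1. For $\Psi(\lambda)=\lambda+\lambda^{1+\alpha}$ we get $\mathbf P(\Gamma\le t)=t^\alpha$. For GW processes $p_n$ is then regularly varying with index $-1/\alpha$, and we recover the uniform limit of $G_n/n$ from \cite{Zu}.

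2. For $\Psi(\lambda)=a\lambda+\lambda^2$ we get $\mathbf P(\Gamma>t)=(1-t^a)/a$. In general $\Gamma$ has an atom of size $1-1/a$ at zero.

\mbox{}\\
We turn to the entire family tree, including the lines that die out early and the generations after $n$. Let $h(x)$ be the height of the individual $x$, let $x\wedge y$ be the last common ancestor of $x$ and $y$, and put
\begin{align}
d(x,y):=h(x)+h(y)-2h(x\wedge y)\ . \label{metric}
\end{align}
Points at distance zero are identified. Each individual of generation $n$ receives the mass $1/b_n$. Under $\mathbf P_n$ this defines a random rooted measured metric space $\mathcal T_n$. We use the Gromov-Hausdorff-Prohorov (GHP) metric, under which the compact rooted spaces with a finite measure form a Polish space \cite{ADH}.

To describe the limit we recall from \cite[Section 4, in particular Theorem 4.2]{DL2} the L\'evy tree with mechanism $\Psi$. It is given by a $\sigma$-finite measure $\Theta$ on compact rooted real trees, together with finite local time measures $\ell^r$ on the levels $r>0$. Almost everywhere, $\ell^r\ne0$ if and only if the tree reaches level $r$. For $r=\log(1/t)$,
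\begin{align}
\Theta(\ell^r\ne0)=v(t)\ ,\qquad\Theta\big(1-e^{-\lambda\langle\ell^r,1\rangle}\big)=\psi_t(\lambda)\ . \label{levy}
\end{align}
Given the tree below level $r$, the subtrees above this level form a Poisson process of intensity $\ell^r\otimes\Theta$, and their local times add up to those of the tree.

Let $W$ have law $Q_\Psi$ and let $0<\varepsilon<1$. Take a Poisson family of trees with intensity $W\Theta$ and glue their roots together. Give the points of level $r$ the height $\varepsilon e^r$, and condition the tree to reach height one. With the metric \eqref{metric} and the local time at height one, this is a measured tree $\mathcal T_\Psi^\varepsilon$.

\paragraph{Theorem 4.} {\em For each $\Psi\in\mathcal B$ the trees $\mathcal T_\Psi^\varepsilon$ have a limit $\mathcal T_\Psi$ in distribution as $\varepsilon\to0$. If a critical BPVE has the Yaglom limit $Q_\Psi$, then $\mathcal T_n\to\mathcal T_\Psi$ in distribution. Both limits hold in the GHP sense.}

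\paragraph{Corollary 2.} {\em Assume} ($\ast$), {\em $\rho_n\to\infty$ and $\mu_n\rho_n\to\infty$. Place generation $k$ at height $\rho_k/\rho_n$ and let $b_n=\mu_n\rho_n/2$. Then under $\mathbf P_n$ the family tree converges in the GHP sense to the Brownian tree (with mechanism $\lambda^2$), conditioned to reach height one and carrying its local time at that height.}

\mbox{}\\
The closest earlier results are the following. Harris, Palau and Pardo \cite{HPP} obtain the genealogy of a sample under ($\ast$). Boenkost, Foutel-Rodier and Schertzer \cite{BFS} prove GHP convergence of generation $n$ for nearly critical arrays under a Lindeberg condition. The whole tree, with the uniform measure on its vertices, is treated by Conchon-Kerjan, Kious and Mailler \cite{CKM} for offspring distributions of mean one and finite variance. It is also treated by Blanc-Renaudie and Kammerer \cite{BRK}, under conditions that include the convergence of characteristics from Bansaye and Simatos \cite{BaSi}. Theorem 4 needs only the one-dimensional limit law. Our last theorem shows that this hypothesis is necessary, and that there are no further limiting trees.

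\paragraph{Theorem 5.} {\em For a critical BPVE the following statements are equivalent, all limits being in distribution under $\mathbf P_n$:
\begin{enumerate}
\item[\em (i)] The process has a Yaglom limit.
\item[\em (ii)] $\Gamma_n$ has a limit $\Gamma$, and $\mathbf P(\Gamma>t)>0$ for all $t<1$.
\item[\em (iii)] $Z_{k_n(t),n}$ has a finite limit for each $0<t<1$.
\item[\em (iv)] The trees $\mathcal T_n$, without their measures, have a compact limit in the rooted Gromov-Hausdorff sense.
\end{enumerate}
In this case the limits are those of Theorems 1, 3 and 4, for one and the same $\Psi\in\mathcal B$.}

\section{Proofs}

For $k\le n$ and $0\le u\le1$ let
\[ U_{k,n}(u):=1-f_{k+1}\circ\cdots\circ f_n(1-u)\ ,\qquad u_{k,n}:=U_{k,n}(1)\ , \]
with $U_{n,n}(u)=u$. Thus $u_{k,n}$ is the probability that an individual of generation $k$ has descendants in generation $n$. The function
\[ F_n(u):=U_{0,n}(u)/p_n=1-\mathbf E_n[(1-u)^{Z_n}] \]
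is an increasing, concave bijection of $[0,1]$. From $U_{0,n}=U_{0,k}\circ U_{k,n}$ we get
\begin{align}
F_k(U_{k,n}(u))=\frac{p_n}{p_k}F_n(u)\ ,\qquad F_k(u_{k,n})=\frac{p_n}{p_k}\ . \label{key}
\end{align}
So the laws of $Z_k$ and $Z_n$ determine the transition between these two generations. Given $Z_k$, the variable $Z_{k,n}$ is binomial with parameters $Z_k$ and $u_{k,n}$. Therefore, as in \cite{Zu,FlSi},
\begin{align}
\mathbf E_n[s^{Z_{k,n}}]=1-\frac{F_k(u_{k,n}(1-s))}{F_k(u_{k,n})}\ ,\qquad\mathbf P_n(G_n\ge k)=\frac{u_{k,n}F_k'(u_{k,n})}{F_k(u_{k,n})}\ . \label{zub}
\end{align}
We start with three lemmas.

\paragraph{Lemma 1.} {\em Let a critical BPVE have a Yaglom limit with Laplace transform $1-\phi$, and put $v:=\phi^{-1}$ and $\psi_t:=v(t\phi)$. Let $k\le l$ depend on $n$ in such a way that $k\to\infty$ and $p_l/p_k\to t\in(0,1]$. Let $\lambda_n\to\lambda\in(0,\infty)$. Then $b_n\to\infty$ and
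\[ F_n(\lambda_n/b_n)\to\phi(\lambda)\ ,\qquad b_kU_{k,l}(\lambda_n/b_l)\to\psi_t(\lambda)\ . \]
If $t<1$, then also $b_ku_{k,l}\to v(t)$.}

\begin{proof}
The last condition in \eqref{crit} forces $b_n\to\infty$. Hence $(1-\lambda_n/b_n)^{Z_n}=\exp(-(\lambda+o(1))Z_n/b_n)$, which gives the first limit. Now $\phi$ is an increasing bijection from $(0,\infty)$ to $(0,1)$, and $F_k$ is increasing. So $F_k(x_k/b_k)\to y\in(0,1)$ implies $x_k\to v(y)$. By \eqref{key}, the other two limits are the cases $y=t\phi(\lambda)$ and $y=t$.
\end{proof}

If the means are finite, we write $L_i(y):=-\log\mathbf E[\exp(-y(\hat Y_i-1)/\mu_i)]$. This function is non-decreasing and concave with $L_i(0)=0$. In particular $L_i(cy)\le cL_i(y)$ for $c\ge1$.

\paragraph{Lemma 2.} {\em Let all means be finite, $k<l$ and $0<u\le1$. Put $y_i:=\mu_iU_{i,l}(u)$. Then $y_k\le y_{k+1}\le\cdots\le y_l$. If $\epsilon:=\max_{k<i\le l}y_l/\mu_i<1$, then, with sums over $k<i\le l$,
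\begin{align}
\sum L_i(y_i)\le-\log\Big(\frac{\mu_k}{\mu_l}U_{k,l}'(u)\Big)\le\frac1{1-\epsilon}\sum L_i(y_i) \label{sp1}
\end{align}
and}
\begin{align}
\int_0^1\exp\Big(-\frac1{1-\epsilon}\sum L_i(\theta y_l)\Big)d\theta\le\frac{y_k}{y_l}\le\int_0^1\exp\Big(-\sum L_i(\theta y_k)\Big)d\theta\ . \label{sp2}
\end{align}

\begin{proof}
Monotonicity follows from $U_{i-1,i}(u)\le m_iu$. The chain rule gives
\[ \frac{\mu_k}{\mu_l}U_{k,l}'(u)=\prod_{k<i\le l}\frac{f_i'(1-y_i/\mu_i)}{m_i}=\prod_{k<i\le l}\mathbf E\big[(1-y_i/\mu_i)^{\hat Y_i-1}\big]\ . \]
Since $e^{-x/(1-\epsilon)}\le1-x\le e^{-x}$ for $0\le x\le\epsilon$, we obtain \eqref{sp1}. Next, $y_k/y_l=\int_0^1(\mu_k/\mu_l)U_{k,l}'(\theta u)\,d\theta$, and by concavity $\theta y_k\le\theta y_i\le\mu_iU_{i,l}(\theta u)\le\theta y_l$. So \eqref{sp2} follows from \eqref{sp1}, applied at $\theta u$.
\end{proof}

We shall compare trees through finite skeletons, a device known from the theory of L\'evy trees \cite{DL2,We}. Fix an integer $M\ge3$ and let $\delta:=1/M$. Consider first a compact real tree with heights, with its root below height $\delta$ and with a finite measure at height one. For $j\ge1$ let $V_j$ be the set of components of $\{h>j\delta\}$ that reach height $(j+1)\delta$. For the family tree with horizon $n$, let $V_j$ instead be the set of individuals of generation $k_n(j\delta)$ with descendants in generation $k_n((j+1)\delta)$. In both cases let $V_0$ consist of the root. Each element of $V_{j+1}$ descends from exactly one element of $V_j$, and we join the two by an edge of length $\delta$. Each element of $V_{M-1}$ receives the total mass of its descendants. We call the resulting measured set of vertices the {\em skeleton}.

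\paragraph{Lemma 3.} {\em The GHP distance between such a real tree and its skeleton is at most $6\delta$. For a critical BPVE and fixed $J$, the distance between $\mathcal T_n$ and its skeleton is at most $6\delta+o(1)$, uniformly on the event $\{V_J=\emptyset\}$.}

\begin{proof}
If $j\delta\le h(x)<(j+1)\delta$ with $j\ge2$, let $q(x)$ be the element of $V_{j-1}$ from which $x$ descends. If $h(x)<2\delta$, let $q(x)$ be the root. The map $q$ is onto, it preserves the root and the measure, and it lowers heights by an amount in $[0,2\delta]$.

Suppose that $q(x)\wedge q(y)\in V_l$. Then $h(x\wedge y)\ge l\delta$. If $q(x)$ and $q(y)$ have distinct ancestors in $V_{l+1}$, then $h(x\wedge y)\le(l+1)\delta$. Otherwise one of them lies in $V_l$, and $h(x\wedge y)\le(l+2)\delta$. By \eqref{metric}, $q$ therefore changes distances by at most $4\delta$. So the two spaces embed into a common one in which $x$ and $q(x)$ are at distance $2\delta$ for all $x$. The distance of the roots, the Hausdorff distance and the Prohorov distance are then each at most $2\delta$.

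For the family tree the same argument applies with the generations $k_n(j\delta)$ in place of the levels $j\delta$. For $j\le J+1$ their heights are $j\delta+o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem 1.]
Let $1-\phi$ be the Laplace transform of a Yaglom limit, and let $0<t<1$. With $k=k_n(t)$, the function
\[ \lambda\mapsto b_kU_{k,n}(1-e^{-\lambda/b_n})=b_k\,\mathbf E[1-e^{-\lambda Z_n/b_n}\mid Z_k=1] \]
is a Bernstein function. By Lemma 1 it converges pointwise to $\psi_t$. Pointwise limits of Bernstein functions are Bernstein functions \cite[Chapter 3]{SSV}, so $(-1)^{j-1}\psi_t^{(j)}\ge0$ for $j\ge1$.

Put $\Psi:=\phi/\phi'$. The function $(t,\lambda)\mapsto v(t\phi(\lambda))$ is smooth near $t=1$. At $t=1$ it equals $\lambda$, and its $t$-derivative equals $\Psi(\lambda)$. Hence for $j\ge2$
\[ (-1)^j\Psi^{(j)}(\lambda)=\lim_{t\uparrow1}\frac{(-1)^{j-1}\psi_t^{(j)}(\lambda)}{1-t}\ge0\ , \]
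that is, $\Psi''$ is completely monotone. Since $\phi(\infty)=1$, we have $\int_\lambda^\infty dx/\Psi(x)=-\log\phi(\lambda)$. This is finite for $\lambda>0$ and diverges as $\lambda\to0$, so the convex function $\Psi$ satisfies $\Psi(0+)=0$. Concavity of $\phi$ gives $\Psi(\lambda)\ge\lambda$, and thus $a:=\Psi'(0+)\in[1,\infty)$. By Bernstein's theorem, $\Psi''(\lambda)=2\beta+\int e^{-\lambda x}x^2\pi(dx)$. Integrating twice we obtain \eqref{LK}, and $\Psi'(1)<\infty$ gives $\int(x\wedge x^2)\pi(dx)<\infty$. So $\Psi\in\mathcal B$, and the limit is $Q_\Psi$.

Conversely, given $\Psi\in\mathcal B$, define
\[ f_1(s):=1-\phi(1-s)\ ,\qquad f_n(s):=1-\frac{\psi_{(n-1)/n}(n(1-s))}{n-1}\ ,\quad n\ge2\ . \]
The first function generates a mixed Poisson law. For $n\ge2$, all derivatives of $f_n$ are non-negative and $f_n(1)=1$. Also $f_n(0)\ge0$, because the concavity of $\phi$ implies $\psi_t(\lambda)\le t\lambda$. So these are generating functions. From $\phi\circ\psi_t=t\phi$ we get $U_{0,n}(u)=\phi(nu)/n$ by induction. Thus $p_n\sim1/n$ and $F_n(\lambda/n)\to\phi(\lambda)$. The process is critical, and $Z_n/n$ has the Yaglom limit $Q_\Psi$.
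\end{proof}

\begin{proof}[Proof of Theorem 2.]
In part (a) we put $r_n:=1/p_n$, so that $b_n=\mu_nr_n$ throughout. For $u=\lambda/b_l$ we have $y_l=\lambda/r_l$ in Lemma 2, and $\epsilon\to0$ as $l\to\infty$. Indeed, $\mu_ir_l\to\infty$ for each fixed $i$, and $\mu_ir_l\ge b_i$ for $i\le l$, where $b_i\to\infty$.

(a) Let $\Lambda_n(\lambda):=\sum_{i\le n}L_i(\lambda/r_n)$ be the Laplace exponent of $S_n/r_n$. Derivatives of concave functions converge along with the functions when the limit is smooth. So Lemma 1 gives $U_{0,n}'(\lambda/b_n)/\mu_n\to\phi'(\lambda)$ and $r_nU_{0,n}(\lambda/b_n)\to\phi(\lambda)$. From \eqref{sp1} with $k=0$ and $y_i\ge y_0$ we get $\limsup_n\Lambda_n(\phi(\lambda))\le-\log\phi'(\lambda)$. Since $\phi'(0)=1$,
\begin{align}
\lim_{\lambda\to0}\limsup_{n\to\infty}\Lambda_n(\lambda)=0\ . \label{tight}
\end{align}

Now let $k<l$ tend to infinity with $p_l/p_k\to c\in(0,1)$, and take $u=\lambda/b_l$. By Lemma 1, $(\mu_k/\mu_l)U_{k,l}'(u)\to\psi_c'(\lambda)/c$ and $y_k/y_l\to\psi_c(\lambda)/(c\lambda)$. Moreover $(y_k/y_l)L_i(y_l)\le L_i(y_i)\le L_i(y_l)$. By \eqref{sp1}, all limit points of $\sum_{k<i\le l}L_i(\lambda/r_l)$ therefore lie between
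\[ -\log\frac{\psi_c'(\lambda)}c\qquad\text{and}\qquad-\frac{c\lambda}{\psi_c(\lambda)}\log\frac{\psi_c'(\lambda)}c\ . \]
As $c\uparrow1$, both bounds equal $(1-c)(\Psi'(\lambda)-1)+O((1-c)^2)$, locally uniformly in $\lambda>0$.

Fix $0<\varepsilon<1$ and let $c=\varepsilon^{1/J}$. For $0\le j<J$ we apply the bounds with $k=k_n(c^{j+1})$, $l=k_n(c^j)$ and $c^j\lambda$ in place of $\lambda$, noting that $c^j/r_l\sim1/r_n$. Summing over $j$ and then letting $J\to\infty$, we obtain
\[ \sum_{k_n(\varepsilon)<i\le n}L_i(\lambda/r_n)\to\int_\varepsilon^1\big(\Psi'(t\lambda)-1\big)\frac{dt}t\ . \]
The remaining terms add up to $\Lambda_{k_n(\varepsilon)}((\varepsilon+o(1))\lambda)$, which by \eqref{tight} is small for small $\varepsilon$. Hence $\Lambda_n(\lambda)$ converges to the right-hand side of \eqref{S}, and by \eqref{tight} the limiting law is proper.

(b) Let $\Lambda$ be the Laplace exponent of $S$. Then $\Psi'(x)-1=x\Lambda'(x)\le\Lambda(x)$, so $\Psi'$ is continuous on $[0,\infty)$. Put $j_n(t):=\max\{k:r_k\le tr_n\}$ for $0<t<1$, and $j_n(0):=0$, $j_n(1):=n$. Since $r_{j_n(t)}/r_n\to t$,
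\[ \sum_{i\le j_n(t)}L_i(x/r_n)\to\Lambda(tx)\ ,\quad0\le t\le1\ , \]
locally uniformly in $x\ge0$. Fix $\lambda>0$. The functions
\[ \eta_n(t):=r_n\,\mu_{j_n(t)}\,U_{j_n(t),n}(\lambda/b_n) \]
are non-decreasing on $[0,1]$, with $\eta_n(1)=\lambda$. By Helly's theorem, every subsequence has a further subsequence along which they converge at each point of $[0,1]$ to some $\eta$. From \eqref{sp2} we get first $\eta(0)\ge\lambda e^{-\Lambda(\lambda)}>0$. For $0\le t<t'\le1$ we then apply \eqref{sp2} with $k=j_n(t)$, $l=j_n(t')$ and $u=U_{l,n}(\lambda/b_n)\le\lambda/b_l$ to obtain
\[ \int_0^1e^{\Lambda(t\theta\eta(t'))-\Lambda(t'\theta\eta(t'))}d\theta\le\frac{\eta(t)}{\eta(t')}\le\int_0^1e^{\Lambda(t\theta\eta(t))-\Lambda(t'\theta\eta(t))}d\theta\ . \]
The left inequality shows that $\eta$ is continuous on $[0,1]$. The two together then show that it is differentiable for $t>0$, with
\[ \frac{\eta'(t)}{\eta(t)}=\frac1t\int_0^1\big(\Psi'(t\theta\eta(t))-1\big)d\theta=\frac1t\Big(\frac{\Psi(t\eta(t))}{t\eta(t)}-1\Big)\ . \]
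Thus $x(t):=t\eta(t)$ solves $tx'(t)=\Psi(x(t))$. Let $\tilde\phi>0$ be a function on $(0,\infty)$ with $\tilde\phi'/\tilde\phi=1/\Psi$. Then $\tilde\phi(t\eta(t))=t\tilde\phi(\lambda)$. Letting $t\to0$, we see that $\tilde\phi(x)/x$ tends to $\tilde\phi(\lambda)/\eta(0)$ as $x\to0$. We normalize $\tilde\phi$ so that this limit is one. Then $\tilde\phi(\infty)=\kappa$, and $\eta(0)=\tilde\phi(\lambda)$ whatever the subsequence. This proves
\begin{align}
r_nU_{0,n}(\lambda/b_n)\to\tilde\phi(\lambda)\ ,\quad\lambda>0\ . \label{vague}
\end{align}
As $p_n\ge U_{0,n}(\lambda/b_n)$, it follows that $\liminf r_np_n\ge\kappa$. If $r_np_n\to\kappa<\infty$, then $F_n(\lambda/b_n)\to\tilde\phi(\lambda)/\kappa$, and this function increases from $0$ to $1$. So there is a Yaglom limit, of mean $1/\kappa$, and \eqref{crit} holds. By Theorem 1 we have $\Psi=\tilde\phi/\tilde\phi'\in\mathcal B$.

(c) Let $0<t<1$, $k=j_n(t)$ and $y_i=\mu_iu_{i,n}$. If $u_{i,n}<1/b_i$ for some $k<i\le n$, then $r_ky_k\le r_iy_i<1$. Otherwise $y_{i-1}^{-\alpha}-y_i^{-\alpha}\ge\gamma_i/\mu_{i-1}^\alpha$ for all these $i$, and summation shows that $r_ny_k$ is bounded. So there is a $K=K(t)$ with $b_ku_{k,n}=r_ky_k\le K$ for large $n$. Hence $p_n=U_{0,k}(u_{k,n})\le U_{0,k}(K/b_k)$, and \eqref{vague} gives $\limsup r_np_n\le\tilde\phi(K)/t$. Together with (b) this shows that $\kappa<\infty$ and $\limsup r_np_n\le\kappa/t$. Now let $t\to1$.
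\end{proof}

\begin{proof}[Proof of Theorem 3.]
Let $0<t<t'<1$, $k=k_n(t)$ and $l=k_n(t')$. Under $\mathbf P_n$ the process $(Z_{i,n})_{i\le n}$ is a BPVE in which nobody is childless. One of its individuals in generation $k$ has a number of descendants in generation $l$ with generating function $1-U_{k,l}(u_{l,n}(1-s))/u_{k,n}$. By Lemma 1, this function and the one in \eqref{zub} converge to the two functions in \eqref{red}. These tend to one as $s\to1$, so the finite-dimensional distributions converge. In particular
\[ H_n(t):=\mathbf P_n(G_n\ge k_n(t))=\mathbf P_n(Z_{k,n}=1)\to\frac{v(t)\phi'(v(t))}t=\frac{v(t)}{\Psi(v(t))}\ . \]
For $s<t$ and large $n$,
\begin{align}
\{\Gamma_n>t\}\subset\{G_n\ge k_n(t)\}\subset\{\Gamma_n>s\}\ , \label{incl}
\end{align}
and (a) follows. The functions $H_n$ are monotone with a continuous, positive limit, so they converge uniformly on compact subsets of $(0,1)$. If there are $j$ particles at time $t$, then the process stays constant up to time $t'$ with probability $(H_n(t')/H_n(t))^j$. The paths are monotone and tight at each time. Hence, by the strong Markov property, Aldous' criterion \cite{Al} applies and gives tightness in the Skorohod sense.
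\end{proof}

\begin{proof}[Proof of Corollary 1.]
Let $g(\lambda):=1-\lambda/\Psi(\lambda)$, so that $\mathbf P(\Gamma\le t)=g(v(t))$. By \eqref{LK} we have $g>0$ and $g(\infty)=1=\phi(\infty)$. Furthermore
\[ \Big(\log\frac g\phi\Big)'=-\frac{2\Psi-\lambda\Psi'-\lambda}{\Psi\,(\Psi-\lambda)}\ ,\qquad2\Psi-\lambda\Psi'-\lambda=(a-1)\lambda+\int w(\lambda x)\,\pi(dx)\ , \]
where $w(y):=y-2+(2+y)e^{-y}$. Since $w(0)=0$ and $w'(y)=1-(1+y)e^{-y}>0$, the function $w$ is positive on $(0,\infty)$. So $g=\phi$ if $a=1$ and $\pi=0$, and otherwise $g>\phi$ everywhere. Put $\lambda=v(t)$.
\end{proof}

\begin{proof}[Proof of Theorem 4.]
Fix $M\ge3$ and write $v_j:=v(j/(j+1))$. Consider a random tree with generations $V_0,V_1,\ldots$ whose vertices reproduce independently, as follows. The number of children of the root has the generating function
\begin{align}
1-\phi(v_1(1-s))/\phi(v_1)\ . \label{sk1}
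\end{align}
A vertex in $V_j$, $j\ge1$, has $\xi$ children and a mass $\zeta$, where
\begin{align}
\mathbf E[s^\xi e^{-\lambda\zeta}]=1-\frac1{v_j}\,\psi_{j/(j+1)}\big(v_{j+1}(1-s)+\lambda1_{\{j=M-1\}}\big)\ . \label{sk2}
\end{align}
Let $\mathcal S_M$ be this tree conditioned on $V_{M-1}\ne\emptyset$, with edges of length $\delta=1/M$.

First we show that $\mathcal S_M$ is, in law, the skeleton of $\mathcal T^\varepsilon_\Psi$ for every $\varepsilon<\delta$. Consider the glued tree before the conditioning. By \eqref{levy}, its total local time at height $\delta$ has the Laplace transform
\[ \mathbf E[e^{-W\psi_{\varepsilon/\delta}(\lambda)}]=1-(\varepsilon/\delta)\phi(\lambda)\ . \]
Given this local time $X$, the size of $V_1$ is Poisson with mean $v_1X$. Conditioning on $V_1\ne\emptyset$ yields \eqref{sk1}. The elements of $V_j$ are independent L\'evy trees conditioned to reach level $\log((j+1)/j)$. The local time $X$ of such a tree at this level has the Laplace transform $1-\psi_{j/(j+1)}(\lambda)/v_j$. Given $X$, it has a Poisson number of children with mean $v_{j+1}X$, and for $j=M-1$ its mass is $X$. This yields \eqref{sk2}. Finally, reaching height one means $V_{M-1}\ne\emptyset$. In particular, $\mathcal S_M$ is well defined and a.s.\ finite.

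Next we show that the skeleton of $\mathcal T_n$ converges in law to $\mathcal S_M$. Write $k_j:=k_n(j\delta)$ and $w_j:=u_{k_j,k_{j+1}}$, and recall that $k_M=n$. An individual of generation $k_j$ belongs to $V_j$ with probability $w_j$, and this event depends only on its own subtree. Hence, given $V_1\ne\emptyset$, the vertices of the skeleton reproduce independently. By \eqref{zub}, the root has the offspring generating function $1-F_{k_1}(w_1(1-s))/F_{k_1}(w_1)$. For a vertex in $V_j$ the transform in \eqref{sk2} is replaced by
\[ 1-\frac1{w_j}\,U_{k_j,k_{j+1}}\Big(1-\big(1-w_{j+1}(1-s)\big)\exp\big(-\lambda1_{\{j=M-1\}}/b_n\big)\Big)\ . \]
By Lemma 1 we have $b_{k_j}w_j\to v_j$, and these expressions converge to \eqref{sk1} and \eqref{sk2}. So any fixed number of generations of the skeleton converges in law, together with the masses. Moreover
\[ \mathbf P(V_J\ne\emptyset\mid V_1\ne\emptyset)=p_{k_{J+1}}/p_{k_2}\to2/(J+1)\ , \]
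so the whole skeleton converges. We may then condition on $\{Z_n>0\}=\{V_{M-1}\ne\emptyset\}$, an event of limiting probability $2/M$.

Let $D$ denote the Prohorov distance between the laws of two random spaces, with respect to the GHP metric. Lemma 3 now gives
\[ D(\mathcal T_\Psi^\varepsilon,\mathcal S_M)\le6/M\quad\text{for }\varepsilon<1/M\ ,\qquad\limsup_{n\to\infty}D(\mathcal T_n,\mathcal S_M)\le6/M\ . \]
The first bound shows that the laws of $\mathcal T_\Psi^\varepsilon$ are Cauchy as $\varepsilon\to0$. By completeness they have a limit $\mathcal T_\Psi$, and $D(\mathcal T_\Psi,\mathcal S_M)\le6/M$. As $M$ is arbitrary, the second bound gives $\mathcal T_n\to\mathcal T_\Psi$.
\end{proof}

\begin{proof}[Proof of Corollary 2.]
Theorem 4 applies with $\Psi(\lambda)=\lambda+\lambda^2$. Since $p_k\rho_k\to2$, the heights $\rho_k/\rho_n$ and $p_n/p_k$ differ by $o(1)(1+p_n/p_k)$, uniformly in $k$. So the change of heights does not affect the limit. Here $\phi(\lambda)=\lambda/(1+\lambda)$ and $v_j=j$. Thus \eqref{sk1} equals $s/(2-s)$, and \eqref{sk2} equals $1/(2-s+\delta\lambda1_{\{j=M-1\}})$. For the mechanism $\lambda^2$, the two quantities in \eqref{levy} are $1/r$ and $\lambda/(1+r\lambda)$, and the branching property leads to the same two expressions. So the conditioned Brownian tree has the skeleton $\mathcal S_M$ for every $M$. By Lemma 3 it has the law of $\mathcal T_\Psi$.
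\end{proof}

\begin{proof}[Proof of Theorem 5.]
By Theorems 1, 3 and 4, statement (i) implies the others, with the stated limits. Let (iii$'$) be statement (iii) for almost every $t$. It remains to show that (iv) $\Rightarrow$ (iii$'$) $\Rightarrow$ (ii) $\Rightarrow$ (i).

\smallskip
(iv) $\Rightarrow$ (iii$'$). Let $T$ be a compact metric space with root $o$, and let $0<s<s'$. Define $C_{s,s'}(T)$ as the largest number of points $x$ with $d(o,x)\ge s'$ such that any two of them satisfy $d(o,x)+d(o,y)-d(x,y)\le2s$. This number is finite, non-decreasing in $s$ and non-increasing in $s'$. If $T$ and $T'$ are at Gromov-Hausdorff distance less than $\varepsilon<(s'-s)/6$, then $C_{s,s'}(T)\le C_{s+3\varepsilon,s'-3\varepsilon}(T')$.

Let $\mathcal T$ be the limit in (iv). The function $\varepsilon\mapsto\mathbf E[\exp(-C_{s+\varepsilon,s'-\varepsilon}(\mathcal T))]$ is monotone. By Fubini's theorem it is continuous at $\varepsilon=0$ for almost all pairs $(s,s')$. So for almost every $t\in(0,1)$ there is such a pair with $s'>1$ and $s=ts'$.

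Given a large $m$, let $n:=k_m(1/s')$. In $\mathcal T_n$ the generations $k_m(t)$ and $m$ have heights tending to $s$ and $s'$, and the root has height $p_n\to0$. Hence for small $\varepsilon>0$ and large $m$
\[ C_{s-\varepsilon,s'+\varepsilon}(\mathcal T_n)\le Z_{k_m(t),m}\le C_{s+\varepsilon,s'-\varepsilon}(\mathcal T_n)\ . \]
It follows that under $\mathbf P_n$ the variables $Z_{k_m(t),m}$ converge in law to $C_{s,s'}(\mathcal T)$. The event $\{Z_{k_m(t),m}\ge1\}=\{Z_m>0\}$ has $\mathbf P_n$-probability tending to $1/s'$. Conditioning on it, we obtain convergence under $\mathbf P_m$.

\smallskip
(iii$'$) $\Rightarrow$ (ii). Take a $t$ at which convergence holds, and write $k=k_n(t)$, $u=u_{k,n}$. Then $\mathbf P_n(G_n\ge k)=\mathbf P_n(Z_{k,n}=1)$ converges. By \eqref{incl} it suffices to show that the limit is positive. Since $\mathbf P_k(Z_n>0)\to t$, there is a $j\ge1$ with $\liminf\mathbf P_k(Z_{k,n}=j)>0$. Now
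\[ \mathbf P(Z_{k,n}=j\mid Z_k)\le e^j(uZ_k)^je^{-uZ_k}\ . \]
So there is a $K$ with $\mathbf P_k(1/K\le uZ_k\le K)\ge1/K$ for large $n$. In view of \eqref{crit} this forces $u\to0$. Consequently $\mathbf P_k(Z_{k,n}=1)=\mathbf E_k[uZ_k(1-u)^{Z_k-1}]$ is bounded away from zero, and so is $\mathbf P_n(Z_{k,n}=1)$.

\smallskip
(ii) $\Rightarrow$ (i). We read the second formula in \eqref{zub} as an approximate differential equation for $F_k$. Let $H(t):=\mathbf P(\Gamma>t)$ and $g_k:=F_k^{-1}$. For given $k$ and $n\ge k$ write
\[ t_n:=p_n/p_k\ ,\qquad u_n:=u_{k,n}=g_k(t_n)\ ,\qquad h_n:=\mathbf P_n(G_n\ge k)=u_nF_k'(u_n)/t_n\ . \]
The numbers $t_n$ decrease from $1$ to $0$, and $t_{n+1}/t_n\to1$ as $k\to\infty$, uniformly in $n\ge k$. By concavity, $F_k'(u_n)(u_n-u_{n+1})\le t_n-t_{n+1}\le F_k'(u_{n+1})(u_n-u_{n+1})$. This means
\begin{align}
h_n\Big(1-\frac{u_{n+1}}{u_n}\Big)\le1-\frac{t_{n+1}}{t_n}\ ,\qquad\frac{t_n}{t_{n+1}}-1\le h_{n+1}\Big(\frac{u_n}{u_{n+1}}-1\Big)\ . \label{steps}
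\end{align}
Let $0<s<t<t'<s'<1$. If $s\le t_n\le s'$, then $\{\Gamma_n>s'\}\subset\{G_n\ge k\}\subset\{\Gamma_n\ge s\}$. Hence
\[ H(s')-o(1)\le h_n\le H(s-)+o(1) \]
as $k\to\infty$, uniformly in these $n$. Since $H(s')>0$, it follows from \eqref{steps} that $\log(u_n/u_{n+1})$ lies between $(1+o(1))\log(t_n/t_{n+1})/H(s-)$ and $(1+o(1))\log(t_n/t_{n+1})/H(s')$. We sum the lower bound over the steps $[t_{n+1},t_n]$ contained in $[t,t']$, and the upper bound over those meeting $[t,t']$. This gives
\[ \frac{\log(t'/t)}{H(s-)}\le\liminf_{k\to\infty}\log\frac{g_k(t')}{g_k(t)}\le\limsup_{k\to\infty}\log\frac{g_k(t')}{g_k(t)}\le\frac{\log(t'/t)}{H(s')}\ . \]
The monotone function $1/H$ is Riemann integrable on compact subsets of $(0,1)$. Applying the last estimate on fine partitions, we obtain with $b_k:=1/g_k(1/2)$
\[ b_kg_k(t)\to v(t):=\exp\Big(\int_{1/2}^t\frac{ds}{sH(s)}\Big)\ ,\quad0<t<1\ . \]
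The function $v$ is positive, finite, continuous and strictly increasing, and $v(0+)=0$ because $H\le1$. By \eqref{crit} we have $F_k(u)\to1$ for each $u>0$, so that $b_k\to\infty$. Inverting, we find
\[ 1-\mathbf E_k[(1-\lambda/b_k)^{Z_k}]=F_k(\lambda/b_k)\to\phi(\lambda):=\sup\{t<1:v(t)<\lambda\}\ . \]
Here $\phi$ is continuous, with $\phi(0+)=0$ and $\phi(\infty)=1$. By the continuity theorem for Laplace transforms, $Z_k/b_k$ converges under $\mathbf P_k$ to a distribution on $(0,\infty)$. This is statement (i).
\end{proof}

\end{document}
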